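# Matrix Gegenbauer and Jacobi polynomials of every size, and their algebras of differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For arbitrary positive integers $N_1,\dots,N_r$ we construct irreducible matrix weights $W$ of size $\prod(N_i+1)$ with $r+2$ essential real parameters. We give their orthogonal polynomials, norms, recurrence and Rodrigues formula explicitly, and we determine the whole algebra $\mathcal D(W)$. The case $r=1$ already contains the irreducible $2\times2$ weights of Pacharoni and Zurrián, their three-parameter extension, and all non-scalar irreducible blocks of the matrix Gegenbauer weights of Koelink, de los Ríos and Román.

## 1. Known results and what is new

We follow the conventions of [PZ]. The inner product is $\langle P,Q\rangle=\int PWQ^*$, and differential operators act on the right: $P\sum\partial^kF_k=\sum P^{(k)}F_k$. The algebra $\mathcal D(W)$ consists of the operators $E$ with polynomial coefficients such that the orthogonal polynomials satisfy $P_wE=\Lambda_wP_w$ for some matrices $\Lambda_w$. It contains every symmetric differential operator that does not raise degrees [GT, Prop. 2.10].

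Pacharoni and Zurrián [PZ] found explicit orthogonal polynomials for

$$W_{p,n}=(1-x^2)^{n/2-1}\begin{pmatrix}px^2+n-p&-nx\\-nx&(n-p)x^2+p\end{pmatrix},\qquad 0<p<n.$$

For $n\ne2p$ they conjectured that $\mathcal D(W_{p,n})$ has no operators of odd order and is generated in order two. The strongest results in this direction known to me are the following.

* Zurrián [Z] proved the conjecture and computed the centre.
* Calderón, González, Pacharoni, Simondi and Zurrián [CGPSZ] extended $W_{p,n}$ to a three-parameter family, still of size $2$. Calderón and Castro [CC] found its Pearson and Rodrigues formulas.
* Koelink, de los Ríos and Román [KRR] constructed Gegenbauer weights of every size with one real parameter. Koelink, Román and Zudilin [KRZ] expanded their polynomials in scalar Gegenbauer polynomials.
* Casper and Yakimov [CY] developed a general structure theory relating $\mathcal D(W)$ to Darboux transformations. In [BPZ] a $3\times3$ weight coming from the three-sphere is shown to be such a transform.

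Other constructions of arbitrary size appear in [PT, B].

Theorem A below extends the explicit theory of [PZ] and [CGPSZ] to every size. For $r=1$ it has three parameters where [KRR] has one, and for general $r$ the number of parameters is unbounded. Theorem B computes $\mathcal D(W)$ for every member of the family, with no genericity assumption. To my knowledge this is new even for the blocks of [KRR] of general size. The first half of the conjecture of [PZ] holds throughout the family, and the second half holds exactly when all $N_i=1$.

**Sources of ideas.** Our difference operators are modelled on the Gelfand–Tsetlin formulas and on the dual Toda operators of [vDE]. In one variable they include the dual Hahn and Racah operators. Lemma 2 is suggested by tridiagonal pairs [ITT], and the form of the weight by the Krawtchouk factorization in [vPR]. We also use ad-conditions [DG], parameter shifts as in [KRR], and Darboux transformations described by conditions at finitely many spectral points [Wi, CY].

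## 2. Statement of the results

Fix positive integers $r,N_1,\dots,N_r$ and real numbers $\alpha,\beta>-1$. Put

$$N=\sum N_i,\qquad \rho=N+\frac{\alpha+\beta+1}2,\qquad \delta=\frac{\alpha-\beta+1}2 .$$

Choose real $a_i$, with $b_i=a_i+N_i$, such that

$$\frac{|\alpha-\beta|-1}2<a_1<b_1<a_2<b_2<\dots<a_r<b_r<\rho. \tag{1}$$

The two ends differ by $N+1+\min(\alpha,\beta)>N$, so $(a_1,\dots,a_r)$ ranges over a nonempty open simplex. The Gegenbauer case is $\alpha=\beta$.

Let $S_i=\{a_i,a_i+1,\dots,b_i\}$, $S_0=\rho+\mathbb N_0$ and $J=S_1\times\dots\times S_r$. Distinct elements of $S_0\cup\dots\cup S_r$ have positive sum, and hence distinct squares. Matrices are indexed by $J$. A function of $\mathbf s\in J$ is viewed as a column vector or a diagonal matrix, according to context. Define

$$\pi(u)=\prod_{i=1}^r(u+a_i)(u-b_i),\qquad B(u)=\prod_{i=1}^r(u^2-s_i^2),\qquad V=\sum_{i=1}^r s_i^2,$$

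$$G(u)=\prod_{i=1}^r\Big(\prod_{t\in S_i,\,t<s_i}(u+t)\prod_{t\in S_i,\,t>s_i}(u-t)\Big),\qquad \bar G(u)=(-1)^NG(-u).$$

For $\sigma=\pm s_i$, let $T_\sigma$ be the shift $s_i\mapsto s_i\pm1$, so that $\sigma$ becomes $\sigma+1$. Define the matrix $K$ by

$$K=\sum_{\sigma}K_\sigma(T_\sigma-1),\qquad K_\sigma=(\sigma+\delta)\frac{(\sigma+a_i)(\sigma-b_i)}{2\sigma(2\sigma+1)}\prod_{j\ne i}\frac{(\sigma+a_j)(\sigma-b_j)}{\sigma^2-s_j^2}. \tag{2}$$

Steps leaving $J$ are omitted, and $(\sigma+a_i)/(2\sigma)$ is read as $1$ for the step up from $a_i$. These conventions matter only when $a_1\in\{0,\frac12\}$, and they make $K$ continuous in the parameters.

By (1), the product over $j\neq i$ is positive, as are $a_1+\delta$ and $a_1+1-\delta$. Hence $K_\sigma<0$ for every step inside $J$. Put

$$\mu(\mathbf s)=\text{const}\cdot\prod_{i<j}(s_j^2-s_i^2)\prod_i\prod_{t\in S_i,\,t<s_i}\frac{(t+1)(t+\delta)\,\pi(t)}{t\,(\delta-t-1)\,\pi(-t-1)},$$

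where $(t+a_1)/t$ is read as $2$ at $t=a_1$. By (2), $\mu(\mathbf s+\mathbf e_i)/\mu(\mathbf s)=K_{\mathbf s,\mathbf s+\mathbf e_i}/K_{\mathbf s+\mathbf e_i,\mathbf s}$. So $\mu K$ is symmetric, and we can normalize $\mu$ to be positive with sum $1$.

Lemma 2 will show that $K$ is diagonalizable with eigenvalues $0,1,\dots,N$. Its spectral projections are $\Pi_m=\prod_{k\ne m}(K-k)/(m-k)$. **The weight** on $(0,1)$ is

$$W(z)=z^\alpha(1-z)^\beta\,\Phi(z)\,G(\rho)\mu^{-1}\,\Phi(z)^T,\qquad \Phi(z)=\sum_{m=0}^N z^m(z-1)^{N-m}\Pi_m. \tag{3}$$

It is positive definite because $G(\rho)>0$. Its polynomials are

$$P_w=\frac{w!}{(\alpha+N+1)_w}\,\Phi\Big[\sum_{k,m=0}^N P_w^{(\alpha+k+m,\;\beta+2N-k-m)}(1-2z)\,\Pi_kG(\rho+w)\Pi_m\Big]G(\rho)^{-1}\Phi^{-1}, \tag{4}$$

where $P_w^{(a,b)}$ is the classical Jacobi polynomial.

Put $\omega=z(z-1)$ and $\phi_w={}_2F_1(-w,w+2\rho;\alpha+N+1;z)$. The leading coefficient of $\phi_w$ and its squared norm for $z^{\alpha+N}(1-z)^{\beta+N}$ are

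$$k_w=\frac{(-1)^w(w+2\rho)_w}{(\alpha+N+1)_w},\qquad h_w=\frac{w!\,\Gamma(\alpha+N+1)\Gamma(w+\beta+N+1)}{2(w+\rho)\,\Gamma(w+2\rho)\,(\alpha+N+1)_w}.$$

**Theorem A.** *Assume (1), and write $s=\rho+w$.*

1. *$P_w$ is a polynomial of degree $w$ with invertible leading coefficient $k_wG(s)G(\rho)^{-1}$, and*
$$\langle P_w,P_{w'}\rangle=\delta_{ww'}\,h_w\,G(s)\bar G(s)\,G(\rho)^{-1}\mu^{-1}.$$
2. *$P_wD=(s^2+V)P_w$ for the symmetric operator*
$$D=\partial^2\omega+\partial F_1+\rho^2+V,\qquad F_1=(2\rho+1)z-\alpha-1-2K.$$
3. *With $A(u)=-\dfrac{(u+\rho)(u+\delta)\pi(u)}{2u(2u+1)B(u)}$,*
$$zP_w=A(s)(P_{w+1}-P_w)+A(-s)(P_{w-1}-P_w)+\sum_\sigma\frac{\sigma+\rho}{s^2-\sigma^2}K_\sigma(T_\sigma-1)P_w,$$
*where $T_\sigma$ acts on the row index.*
4. *Let a superscript $[j]$ mean that $(\alpha,\beta)$ is replaced by $(\alpha+j,\beta+j)$. The monic polynomials satisfy $Q_w'=wQ^{[1]}_{w-1}$, and*
$$(\alpha+N+1)_w\,P_wW=\frac{d^w}{dz^w}W^{[w]}.$$
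5. *$P_w=\phi_wU$ for a differential operator $U$ of order $N$ that does not depend on $w$. It has polynomial coefficients and leading coefficient $\omega^NG(\rho)^{-1}\Phi^{-1}$.*

For $\mathbf s\in J$ and $t\in S_i$, let $\mathbf s^t$ be $\mathbf s$ with $s_i$ replaced by $t$. Let $\mathcal A$ be the set of $M\in\operatorname{Mat}_J(\mathbb C[\lambda])$ such that, for all $1\le i\le r$, all $\mathbf s,\mathbf y\in J$ and all $t\in S_i\setminus\{s_i\}$,

$$M_{\mathbf s\mathbf y}(t^2)=\begin{cases}0,&y_i\ne s_i,\\ M_{\mathbf s^t\mathbf y^t}(s_i^2),&y_i=s_i.\end{cases}\tag{5}$$

**Theorem B.** *Assume (1).*

1. *The relation $P_wE=M((\rho+w)^2)P_w$ defines an algebra isomorphism $E\mapsto M$ from $\mathcal D(W)$ onto $\mathcal A$. Moreover $\operatorname{ord}E=2\deg M$, so there are no operators of odd order.*
2. *If $d_m$ is the dimension of the space of operators of order at most $2m$ in $\mathcal D(W)$, then*
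$$\sum_{m\geq0}d_mq^m=\frac1{(1-q)^2}\prod_{i=1}^r\Big(1+q+\dots+q^{N_i}+N_i(N_i+1)q^{N_i}\Big).$$
3. *As a unital algebra, $\mathcal D(W)$ is generated by $r+1$ commuting operators of order two together with, for each $i$, $N_i(N_i+1)$ operators of order $2N_i$. It is generated in order two if and only if all $N_i=1$.*
4. *The centre corresponds to the scalar polynomials $g(\lambda)$ that are constant on each set $\{t^2:t\in S_i\}$, $1\le i\le r$.*
5. *$W$ is irreducible. Different data $(\alpha,\beta,r,(N_i),(a_i))$ give non-similar weights.*

Call the parameters *generic* if $1,\rho,\delta,a_1,\dots,a_r$ are linearly independent over $\mathbb Q$. Generic parameters are dense in (1).

## 3. Difference operators and the symmetry of $D$

For $d$ independent variables $s_i$, define $B$, $V$ and $T_\sigma$ as above. For a polynomial $R(u)$ put

$$\Delta_R=\sum_{\sigma=\pm s_i}\frac{R(\sigma)}{(2\sigma+1)B'(\sigma)}(T_\sigma-1).$$

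Since $T_\sigma$ increases $V$ by $2\sigma+1$, the residue theorem gives

$$[\Delta_R,V]=\Delta_{(2u+1)R}+[u^{-1}]\frac{R(u)}{B(u)}, \tag{6}$$

where $[u^{-1}]$ denotes a coefficient in the expansion at infinity. Let $\mathcal F_m$ be the space of symmetric polynomials in the $s_i^2$ of degree at most $m$ in each $s_i^2$, with $\mathcal F_{-1}=0$. Below, "symmetric polynomial" always means one in the squares.

**Lemma 1.** *If $R=R_0u^{2d+2}+R_1u^{2d+1}+\cdots$, where $R_0,R_1$ may vanish, then*
$$\big(\Delta_R-R_0m(m-1)-R_1m\big)\mathcal F_m\subset\mathcal F_{m-1}.$$

*Proof.* Let $f\in\mathcal F_m$. The difference $(T_\sigma-1)f$ is divisible by $2\sigma+1$. So $\Delta_Rf$ has at most simple poles, along $s_i=0$ and $s_i=\pm s_j$. It is invariant under the reflections in these hyperplanes, so it has no poles and is a symmetric polynomial.

Write $f=f_ms_1^{2m}+\cdots$ and let $s_1\to\infty$. The terms with $\sigma\ne\pm s_1$ are $O(s_1^{2m-2})$. Each of the other two terms equals

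$$\tfrac14\Big(R_0\sigma^2+(R_1-\tfrac12R_0)\sigma+O(1)\Big)\Big(2mf_m\sigma^{2m-1}+m(2m-1)f_m\sigma^{2m-2}+O(\sigma^{2m-3})\Big).$$

Their sum is $(R_0m(m-1)+R_1m)f_ms_1^{2m}+O(s_1^{2m-1})$. ∎

We use $\Delta_R$ in two situations, with the conventions stated after (2).

* If $d=r$ and $\pi$ divides $R$, it acts on functions on $J$. For example, $K=\Delta_{(u+\delta)\pi}$.
* If the variables are $s_0,\dots,s_r$ and $(u+\rho)\pi$ divides $R$, it acts on functions on $\Omega=S_0\times J$. In this case we write $\hat B,\hat V,\hat{\mathcal F}_m$.

In both situations $\Delta_R$ commutes with restriction of symmetric polynomials. This is clear when $a_1\notin\{0,\frac12\}$ and follows in general by continuity. Symmetric polynomials interpolate arbitrary data on finite subsets of $J$ or $\Omega$. Hence operator identities such as (6) remain valid on all functions on these sets.

Put $Y_c=\Delta_{(u+c)(u+\delta)\pi}$, acting on $J$. For $\mathbf y\in J$ put

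$$|\mathbf y|=\sum(y_i-a_i),\qquad \chi_{\mathbf y}=\prod_i\prod_{t\in S_i,\,t<y_i}B(t)\in\mathcal F_{|\mathbf y|}.$$

We have $\chi_{\mathbf y}(\mathbf s)\neq0$ exactly when $s_i\ge y_i$ for all $i$. So the $\chi_{\mathbf y}$ form a basis of $\mathbb C^J$.

**Lemma 2.** *$K$ is diagonalizable with eigenvalues $0,\dots,N$. Put $V_j=\sum_m\Pi_{m+j}V\Pi_m$. Then $V=V_{-1}+V_0+V_1$, and for a scalar $\kappa$,*
$$Y_c=K(K+c+\delta-N-1)-V_{-1},\qquad V_0=-2K^2-(\alpha-\beta-2N)K-\kappa. \tag{7}$$

*Proof.* We have $\mathcal F_N|_J=\mathbb C^J$, and $(K-m)\mathcal F_m\subset\mathcal F_{m-1}$ by Lemma 1. Therefore $\prod_{m=0}^N(K-m)=0$ and $\mathcal F_m|_J=\bigoplus_{k\le m}\operatorname{Im}\Pi_k$.

The entry of $K^m$ in row $(a_1,\dots,a_r)$ and column $\mathbf y$ vanishes for $m<|\mathbf y|$. It is nonzero for $m=|\mathbf y|$, since all shortest paths contribute with the same sign. So $I,K,\dots,K^N$ are independent, and all the eigenvalues $0,\dots,N$ occur.

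Since $V\mathcal F_m\subset\mathcal F_{m+1}$, we have $V_j=0$ for $j>1$. Both $K$ and $V$ are self-adjoint in $\ell^2(\mu)$, so also $V_j=0$ for $j<-1$.

Formula (6) gives $V_1-V_{-1}=[K,V]=2Y_{1/2}+V+\kappa$, where $\kappa$ is the coefficient of $u^{2r-1}$ in $(u+\delta)\pi$. Thus

$$Y_c+V_{-1}=(c-\tfrac12)K-\tfrac12(V_0+\kappa).$$

The right side preserves each $\operatorname{Im}\Pi_m$. By Lemma 1, with $R_0=1$ and $R_1=c+\delta-N$, it acts there as $m(m+c+\delta-N-1)$. This gives both formulas. ∎

The definition of $G$ gives

$$(u-s_i-1)\,G_{\mathbf s+\mathbf e_i}(u)=(u+s_i)\,G_{\mathbf s}(u),\qquad \pi(u)G(u+1)=B(u)G(u). \tag{8}$$

The entries of $Y_c$ at $(\mathbf s,\mathbf s+\mathbf e_i)$ and $(\mathbf s+\mathbf e_i,\mathbf s)$ are those of $K$ multiplied by $c+s_i$ and $c-s_i-1$ respectively. Put $H=G(\rho)\mu^{-1}$. Then (8) shows that

$$\mu G(c)Y_c\quad\text{and}\quad Y_{1-\rho}H\quad\text{are symmetric matrices.} \tag{9}$$

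**Lemma 3.** $\sum_{\mathbf s\in J}\mu(\mathbf s)G_{\mathbf s}(c)=(c+\delta-N)_N$.

*Proof.* Call the sum $g(c)$. It is a monic polynomial of degree $N$. Applying $Y_c$ to the function $B(c)$ and summing residues gives

$$B(c)\sum_\sigma\frac{(\sigma+\delta)\pi(\sigma)}{(\sigma-c)B'(\sigma)}=(c+\delta-N)B(c)-(c+\delta)\pi(c).$$

By (9) and $Y_c1=0$, this function has sum zero against $\mu G(c)$. By (8) this says $(c+\delta-N)g(c+1)=(c+\delta)g(c)$. So $g(c)/(c+\delta-N)_N$ is a periodic rational function tending to $1$, and it equals $1$. ∎

**Lemma 4.** *$D$ is symmetric with respect to $W$.*

*Proof.* Let $f$ be a row polynomial and put $\tilde f=f\Phi$. We have $\omega\Phi'=(Nz-K)\Phi$ and

$$\Phi^{-1}V\Phi=V-\frac{V_1}{z}-\frac{V_{-1}}{1-z}.$$

The product rule then gives

$$(fD)\Phi=\omega\tilde f''+\big((\alpha+\beta+2)z-\alpha-1\big)\tilde f'+\tilde f\Big(\frac Xz+\frac Y{1-z}+V+\rho^2-N(N+\alpha+\beta+1)\Big),$$

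where

$$X=K(K+\alpha)-V_1,\qquad Y=(N-K)(N-K+\beta)-V_{-1}.$$

By (7), $Y=Y_{1-\rho}+N(N+\beta)$, and $X+Y+V$ is scalar. By (9), the real matrices $YH$, $VH$ and hence $XH$ are symmetric.

Now $\langle f,g\rangle=\int_0^1\tilde fH\tilde g^*z^\alpha(1-z)^\beta dz$. The two derivative terms form the scalar Jacobi operator, which is symmetric on polynomials. The last term is a polynomial, being a difference of polynomials, and it is pointwise symmetric for $H$. ∎

## 4. Proof of Theorem A(1)–(4)

Let $Z=\Delta_R$ on $\Omega$, with $R=-(u+\rho)(u+\delta)\pi$. Regard a sequence of matrices $(P_w)$ as a row-valued function $P$ on $\Omega$, whose value at $(\rho+w,\mathbf s)$ is row $\mathbf s$ of $P_w$. The recurrence in A(3) is then exactly $ZP=zP$.

All coefficients of $Z$ between neighbours in $\Omega$ are nonzero, and $A(-\rho)=0$. So a solution of $Z\Psi=z\Psi$ is determined by its arbitrary initial layer $\Psi_0$.

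**In this section we define $P$ by $ZP=zP$ and $P_0=I$, and we derive (4) at the end.** Every solution then has the form $\Psi=P\Psi_0$. Each $P_w$ is a polynomial of degree $w$ that depends continuously on the parameters. By (8),

$$A(s)=\frac{k_w}{k_{w+1}}G(s)G(s+1)^{-1},$$

so its leading coefficient is $k_wG(s)G(\rho)^{-1}$.

**Lemma 5.** $[Z,[Z,\hat V]]=2Z^2-2Z$.

*Proof.* We work with independent variables and write $Z=\sum Z_\sigma T_\sigma+b$. Summing the residues of $R/((2u+1)\hat B)$ gives

$$b=\frac12+\frac{R(-1/2)}{2\hat B(1/2)}.$$

A two-step path $x\to x'\to x''$ contributes

$$Z_{xx'}Z_{x'x''}\big(\hat V(x)-2\hat V(x')+\hat V(x'')-2\big)$$

to $[Z,[Z,\hat V]]-2Z^2$. There are three kinds of paths with $x''\ne x$.

* *Two steps in the same direction.* The bracket vanishes.
* *Steps $\sigma$ and then $\tau$ in different variables.* The contribution is a factor symmetric in $\sigma,\tau$ times
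$$\frac{2(\tau-\sigma-1)}{(\sigma^2-\tau^2)(\tau^2-(\sigma+1)^2)}=\frac2{(\sigma^2-\tau^2)(\sigma+\tau+1)}.$$
The two orders cancel.
* *One step $\sigma$ and one rest.* We have $b=\frac12+c/(4\sigma^2-1)$ with $c$ independent of $\sigma$. The two orders together give $Z_\sigma\big((2\sigma-1)b(x)-(2\sigma+3)b(x'')\big)=-2Z_\sigma$.

So $[Z,[Z,\hat V]]-2Z^2+2Z$ is multiplication by a function. Lemma 1 gives $Z\hat{\mathcal F}_m\subset\hat{\mathcal F}_{m-1}$, so this operator kills $1$. Hence it is zero. ∎

**The differential equation.** Differentiating $ZP=zP$ gives $(Z-z)P'=P$ and $(Z-z)P''=2P'$. By Lemma 5, $\Psi=[Z,\hat V]P-2\omega P'$ satisfies $Z\Psi=z\Psi$. By (6),

$$[Z,\hat V]=(2\rho+1)Z+\Delta_{2(u-\rho)R}-(\alpha+1).$$

Since $2(u-\rho)R=-2(u^2-\rho^2)(u+\delta)\pi$, the middle term acts as $-2K$ on the layer $s_0=\rho$. Thus $\Psi_0=F_1$ and $\Psi=PF_1$.

It follows that $\hat VP-\omega P''-P'F_1$ is also killed by $Z-z$. Its initial layer is $\rho^2+V$. Hence $\hat VP=PD$, which is A(2).

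**Orthogonality.** For generic parameters $\hat V$ is injective on $\Omega$. By Lemma 4, distinct rows $P(x)$, $x\in\Omega$, are then orthogonal. By continuity they are orthogonal for all parameters.

**Norms.** Let $n(x)$ be the squared norm of the row $P(x)$. Symmetry of multiplication by $z$ gives $Z_{xx'}n(x')=Z_{x'x}n(x)$.

On the initial layer $Z_\sigma=K_\sigma/(\rho-\sigma)$ for $\sigma=\pm s_i$, $i\geq1$. With (8) this gives $\int W=c\,\bar G(\rho)\mu^{-1}$ for a scalar $c$.

The row vector $\mathbf m=(\mu(\mathbf s))$ satisfies $\mathbf mK=0$, so $\mathbf m\Phi=(z-1)^N\mathbf m$. Computing $\int\mathbf mW\mathbf m^T$ in two ways with Lemma 3 gives

$$c\,(\beta+N+1)_N=(\alpha+1)_N\int_0^1z^\alpha(1-z)^{\beta+2N}dz.$$

Hence $c=h_0$. Finally, by (8),

$$\frac{n(s+1,\cdot)}{n(s,\cdot)}=\frac{A(-s-1)}{A(s)}=\frac{h_{w+1}}{h_w}\,\frac{G(s+1)\bar G(s+1)}{G(s)\bar G(s)}.$$

This proves A(1).

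**Derivatives and the Rodrigues formula.** The shift $[1]$ preserves (1), fixes $K,\mu,G$, and sends $\rho$ to $\rho+1$. Differentiation gives $(fD)'=f'D^{[1]}$. For generic parameters $D^{[1]}$ has simple spectrum on row polynomials, so $Q_w'=wQ^{[1]}_{w-1}$. By continuity this holds for all parameters.

Since $W^{[1]}$ vanishes at $0$ and $1$, integration by parts gives, for $w\ge1$,

$$\int_0^1\big(Q^{[1]}_{w-1}W^{[1]}\big)'Q_j^*\,dz=-w\,\delta_{jw}\,\|Q^{[1]}_{w-1}\|^2.$$

An integrable function on $(0,1)$ is determined by its moments. Therefore

$$\big(Q^{[1]}_{w-1}W^{[1]}\big)'=-w\,\|Q^{[1]}_{w-1}\|^2\,\|Q_w\|^{-2}\,Q_wW.$$

Insert the leading coefficients and norms from A(1). The diagonal factors cancel, leaving

$$\big(P^{[1]}_{w-1}W^{[1]}\big)'=-w\frac{h^{[1]}_{w-1}k_w}{h_wk^{[1]}_{w-1}}P_wW=(\alpha+N+1)P_wW.$$

Iteration proves A(4).

Since $\mu^{-1}\Phi^T=\Phi\mu^{-1}$, we have

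$$W^{[w]}=z^{\alpha+w}(1-z)^{\beta+w}\sum_{k,m}z^{k+m}(z-1)^{2N-k-m}\,\Pi_kG(\rho+w)\Pi_m\,\mu^{-1}.$$

Apply to each term the scalar Rodrigues formula

$$\partial^w\big[z^{a+w}(1-z)^{b+w}\big]=w!\,z^a(1-z)^bP^{(a,b)}_w(1-2z).$$

Multiplying on the right by $W^{-1}$ gives (4). ∎

## 5. Taylor coefficients and the proof of Theorem A(5)

Put $\lambda=s_0^2$. Restricting a symmetric polynomial in $s_0^2,\dots,s_r^2$ to $\mathbf s\in J$ gives a column $(f_{\mathbf s}(\lambda))\in\mathbb C[\lambda]^J$. Let $\mathcal S$ be the space of these columns, and $\mathcal S_m$ its subspace of degree at most $m$. We also view these columns as functions on $\Omega$.

**Lemma 6.**

*(a) $\mathcal S$ consists exactly of the $f\in\mathbb C[\lambda]^J$ such that*
$$f_{\mathbf s}(t^2)=f_{\mathbf s^t}(s_i^2)\qquad(\mathbf s\in J,\ 1\le i\le r,\ t\in S_i\setminus\{s_i\}). \tag{10}$$

*(b) $\sum_m\dim\mathcal S_m\,q^m=(1-q)^{-2}\prod_i(1+q+\dots+q^{N_i})$.*

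*(c) $\mathcal S$ is the span of the columns of the Taylor coefficients of $P$ at $z=0$.*

*Proof.* Symmetry implies (10). Each condition in (10) is listed twice, and different conditions involve disjoint pairs of values. So (10) defines a subspace of codimension $N|J|/2$.

Define $\hat\chi_{\mathbf y}$ as $\chi_{\mathbf y}$ was defined, with $\hat B$ in place of $B$. The element $\hat\chi_{\mathbf y}\hat V^j\in\hat{\mathcal F}_{|\mathbf y|+j}$ restricts to a column of degree $|\mathbf y|+j$ with leading coefficient $\pm\chi_{\mathbf y}$. These columns are therefore independent, and they span a subspace of codimension $\sum_{\mathbf y}|\mathbf y|=N|J|/2$. This proves (a). Those with $|\mathbf y|+j\le m$ form a basis of $\mathcal S_m$, which proves (b).

By Lemma 1, $Z\mathcal S_m\subset\mathcal S_{m-1}$. For $m\geq N$ the dimensions of these two spaces differ by $|J|$, which is the dimension of $\ker Z$ on all functions on $\Omega$. Hence $\ker Z\subset\mathcal S$ and $Z\mathcal S=\mathcal S$. It follows that $\mathcal S=\bigcup_k\ker Z^k$.

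Write $P=\sum C_jz^j$. Then $ZC_0=0$, $ZC_j=C_{j-1}$, and $C_0$ has independent columns. So the $k|J|$ columns of $C_0,\dots,C_{k-1}$ form a basis of $\ker Z^k$. This proves (c). ∎

By (c), there is a series $P(z;\lambda)\in\operatorname{Mat}_J(\mathbb C[\lambda])[[z]]$ with $P(z;(\rho+w)^2)=P_w$. Its scalar counterpart is

$$\phi(z;s^2)={}_2F_1(\rho-s,\rho+s;\rho+\delta;z).$$

It satisfies $\phi L=\lambda\phi$, where $L=\partial^2\omega+\partial\big((2\rho+1)z-\rho-\delta\big)+\rho^2$.

Any linear map on polynomials that does not raise degrees has a unique expansion $\sum_{k\ge0}\partial^kE_k$ with $\deg E_k\le k$. The $E_k$ are computed recursively from the images of the monomials. We use two consequences.

* **(P)** A differential operator with rational coefficients that maps polynomials to polynomials without raising degrees has polynomial coefficients, with $\deg E_k\le k$.
* **(L)** A pointwise limit of such operators of order at most $m$ is again such an operator of order at most $m$, and the coefficients converge.

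**Proof of A(5).** By (L), we may assume that the parameters are generic. The polynomials $p_j=P_w^{(\alpha+N+j,\beta+N-j)}(1-2z)$ satisfy the classical contiguous relations

$$zp_j'+(\alpha+N+j)p_j=(s+\delta+j-1)p_{j-1},$$
$$(z-1)p_j'+(\beta+N-j)p_j=(s-\delta-j)p_{j+1}.$$

Put

$$e(s)=\prod_{j=1}^N(s+\delta-j)(s+1-\delta-j)=e_0(s^2)+s\,e_1(s^2).$$

Formula (4) involves only $p_{-N},\dots,p_N$, and $\phi_w=w!\,p_0/(\alpha+N+1)_w$. Use the contiguous relations, and replace each factor $s^2$ by $L$. This gives

$$e(s)P_w=\phi_wE_0+s\,\phi_wE_1,$$

where $E_0,E_1$ are differential operators with rational coefficients, independent of $w$.

The Laurent coefficients of both sides at $z=0$ are polynomials in $s$, so the identity holds for all $s$. Its even and odd parts are $e_0(\lambda)P=\phi E_0$ and $e_1(\lambda)P=\phi E_1$.

Since $2\delta\notin\mathbb Z$, the polynomials $e(s)$ and $e(-s)$ have no common root. So $g_0e_0+g_1e_1=1$ for some polynomials $g_0,g_1$. Then $P=\phi U$ with $U=g_0(L)E_0+g_1(L)E_1$. By (P), $U=\sum_{k\le d}\partial^kU_k$ with $\deg U_k\le k$ and $U_d\ne0$.

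By A(2), $(L+V)U=UD$. Comparing the coefficients of $\partial^{d+1}$ gives

$$2\omega U_d'=U_d(d\omega'-N+2K).$$

Hence $U_d=C\,\omega^{(d+N)/2}\Phi^{-1}$ for $z>1$, with a constant matrix $C\neq0$. Since $\Phi$ is monic of degree $N$, we get $U_d=Cz^d+\cdots$.

The coefficient of $z^w$ in $z^wU$ is therefore a polynomial in $w$ with leading term $Cw^d$. By A(1) it equals $G(\rho+w)G(\rho)^{-1}$. Thus $d=N$ and $C=G(\rho)^{-1}$. ∎

## 6. Proof of Theorem B

### Step 1: $\mathcal A$ is the stabilizer of $\mathcal S$

Fix $\mathbf s$ and $t\in S_i\setminus\{s_i\}$. Condition (10) for $Mf$ reads

$$\sum_{\mathbf y}M_{\mathbf s\mathbf y}(t^2)f_{\mathbf y}(t^2)=\sum_{\mathbf y}M_{\mathbf s^t\mathbf y}(s_i^2)f_{\mathbf y}(s_i^2).$$

By Lemma 6(a), the values of $f\in\mathcal S$ occurring here are subject only to the relations $f_{\mathbf y}(t^2)=f_{\mathbf y^t}(s_i^2)$ for $y_i=s_i$. So $M\mathcal S\subset\mathcal S$ is equivalent to (5).

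### Step 2: every eigenvalue sequence comes from $\mathcal A$

Suppose $P_wE=\Lambda_wP_w$ for all $w$. The columns of the Taylor coefficients of $PE$ are linear combinations of those of $P$. By Lemma 6(c), multiplication by the sequence $(\Lambda_w)$ preserves $\mathcal S$. It commutes with $\lambda$, so it preserves the module $\mathbb C[\lambda]\mathcal S$.

The elementary symmetric functions of $s_1^2,\dots,s_r^2$ are polynomials in $\lambda$ and in those of $\lambda,s_1^2,\dots,s_r^2$. So this module contains every $\chi_{\mathbf y}$, and it equals $\mathbb C[\lambda]^J$.

Applying $(\Lambda_w)$ to constant columns shows that $\Lambda_w=M((\rho+w)^2)$ for a polynomial matrix $M$. By Step 1, $M\in\mathcal A$.

### Step 3: every $M\in\mathcal A$ occurs, for generic parameters

For $t\in S_1\cup\dots\cup S_r$ put $\psi_t=\phi(z;t^2)$. The Gauss equation with parameters $(a,b;c)$ has irreducible monodromy when none of $a,b,c-a,c-b$ is an integer. Here these numbers are $\rho\pm t$ and $\delta\pm t$. So $\psi_t$ and $\psi_t'$ are linearly independent over $\mathbb C(z)$.

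Let $\mathcal R$ be the ring of scalar differential operators with rational coefficients. Define a homomorphism of right $\mathcal R$-modules

$$\Theta:\mathcal R^J\to\mathbb C((z))^{N|J|/2},\qquad \xi\mapsto\big(\psi_t\,\xi_{\mathbf s}-\psi_{s_i}\,\xi_{\mathbf s^t}\big),$$

with one component for each distinct condition in (10). Thus $\Theta\xi=0$ if and only if all Laurent coefficients of the column $\phi(z;\lambda)\xi$ lie in $\mathcal S$. We claim that

$$\ker\Theta=U\mathcal R^J. \tag{11}$$

The inclusion $\supset$ follows from $\phi U=P$ and Lemma 6(c). The leading coefficient of $U$ is invertible over $\mathbb C(z)$, so division with remainder gives

$$\dim_{\mathbb C(z)}\mathcal R^J/U\mathcal R^J\le N|J|.$$

Now fix a condition $(\mathbf s,t)$. Choose a polynomial $g$ equal to $1$ at $t^2$ and to $0$ at the squares of all other elements of $S_1\cup\dots\cup S_r$. Let $\xi$ have the single nonzero entry $\xi_{\mathbf s}=g(L)$. Then $\Theta\xi$ and $\Theta(\xi\partial)$ are supported in the chosen component, where they equal $\pm\psi_t$ and $\pm\psi_t'$. Hence the image of $\Theta$ has dimension at least $N|J|$ over $\mathbb C(z)$. This proves (11).

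Let $M\in\mathcal A$. The columns of $\phi\,M(L)U=M(\lambda)P$ have coefficients in $\mathcal S$. By (11),

$$M(L)U=UE \tag{12}$$

for some $E\in\operatorname{Mat}_J(\mathcal R)$. Applying (12) to $\phi_wI$ gives $P_wE=M((\rho+w)^2)P_w$. By (P), $E\in\mathcal D(W)$.

### Step 4: arbitrary parameters, and the order

Approximate the given parameters by generic ones, so that each $t$ moves to a nearby $\tilde t$. Given $M\in\mathcal A$, add a Lagrange interpolation polynomial to obtain $\tilde M$ with $\tilde M(\tilde t^2)=M(t^2)$ for all $t\in S_1\cup\dots\cup S_r$.

Then $\tilde M$ satisfies (5) for the new parameters, has bounded degree, and tends to $M$. By (12), the corresponding operators have bounded order. By (L), the linear map defined row by row by $P_w\mapsto M((\rho+w)^2)P_w$ is a differential operator $E\in\mathcal D(W)$.

Identity (12) holds for this $E$, since both sides agree on every $\phi_wI$. The leading coefficient of $U$ is invertible, so $\operatorname{ord}E=2\deg M$. The map $E\mapsto M$ is clearly injective and multiplicative. This proves B(1).

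### Step 5: dimensions and generators

Choose a subset $\mathcal I\subset\{1,\dots,r\}$ and, for each $i\in\mathcal I$, an ordered pair $u_i\ne v_i$ in $S_i$. Consider the matrix positions $(\mathbf s,\mathbf y)$ with $(s_i,y_i)=(u_i,v_i)$ for $i\in\mathcal I$ and $s_j=y_j$ for $j\notin\mathcal I$. These sets partition $J\times J$, and (5) does not mix them. So $\mathcal A$ is the direct sum of the corresponding pieces, compatibly with degree.

Let $\mathcal S'$ be the analogue of $\mathcal S$ for the sets $S_j$ with $1\le j\le r$, $j\notin\mathcal I$. If there are none, $\mathcal S'=\mathbb C[\lambda]$. Parts (a) and (b) of Lemma 6 apply to $\mathcal S'$, since their proof uses only that the squares are distinct.

Put $T=\bigcup_{i\in\mathcal I}(S_i\setminus\{u_i\})$. By (5), our piece consists of the elements of $\mathcal S'$ that vanish at $\lambda=t^2$ for all $t\in T$. One such element is

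$$\gamma=\prod_{t\in T}\Big((t^2-\lambda)\prod_{j\notin\mathcal I}(t^2-s_j^2)\Big). \tag{13}$$

Each component of $\gamma$ is a nonzero multiple of $\prod_{t\in T}(\lambda-t^2)$. So $\gamma$ does not vanish at the points occurring in the conditions (10) for $\mathcal S'$, and componentwise division by $\gamma$ preserves those conditions. Hence the piece equals $\gamma\mathcal S'$.

We have $\deg\gamma=\sum_{i\in\mathcal I}N_i$, and there are $N_i(N_i+1)$ choices of $(u_i,v_i)$. Summing Lemma 6(b) over all pieces proves B(2).

The piece with $\mathcal I=\emptyset$ is $\mathcal S$, acting diagonally. It is generated by the $r+1$ elementary symmetric functions of $\lambda,s_1^2,\dots,s_r^2$, which have degree one in $\lambda$. Specializing $s_i=u_i$ for $i\in\mathcal I$ maps $\mathcal S$ onto $\mathcal S'$.

Let $\gamma^i_{uv}$ be the matrix (13) for $\mathcal I=\{i\}$. It has degree $N_i$. The matrix product $\prod_{i\in\mathcal I}\gamma^i_{u_iv_i}$ is a nonzero element of $\gamma\mathcal S'$ of degree $\deg\gamma$. Since $\dim\mathcal S'_0=1$, it is a scalar multiple of $\gamma$. So $\mathcal S$ and the $\gamma^i_{uv}$ generate $\mathcal A$.

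If some $N_i\ge2$, then by (5) every element of degree at most one has $M_{\mathbf s\mathbf y}=0$ whenever $s_i\ne y_i$. Products inherit this property, so these elements do not generate $\gamma^i_{uv}$. This proves B(3).

### Step 6: centre, irreducibility and parameters

The algebra $\mathcal A$ contains every polynomial matrix that vanishes at all $t^2$, $t\in S_1\cup\dots\cup S_r$. So central elements have the form $g(\lambda)I$. For such matrices, (5) is the condition stated in B(4).

If $W$ were similar to a block diagonal weight, a block projection would give a non-scalar operator of order zero in $\mathcal D(W)$. This contradicts $d_0=1$.

The polynomial $\Phi H\Phi^T$ has degree $2N$. It is nonzero at $0$ and at $1$, because $\Pi_0$ and $\Pi_N$ are nonzero. So $\alpha,\beta,N$, and hence $\rho$, are similarity invariants.

The set of scalar eigenvalue sequences $g((\rho+w)^2)$ is also a similarity invariant. The sets $\{t^2:t\in S_i\}$ are exactly the classes of more than one point that these polynomials $g$ fail to separate. They determine $r$, the $N_i$ and the positive numbers $b_i$. This proves B(5). ∎

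## 7. The earlier families

**The weights of [PZ].** Let $0<p<n/2$. Take $r=N=1$, $\alpha=\beta=n/2-1$, $a_1=(n-1)/2-p$ and $x=2z-1$. Then

$$K=\tfrac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\quad \Phi=\tfrac12\begin{pmatrix}x&-1\\-1&x\end{pmatrix},\quad \mu=\tfrac12I,\quad G(\rho)=\begin{pmatrix}p&0\\0&n-p\end{pmatrix}.$$

So $W=2^{1-n}W_{p,n}$. This covers all irreducible cases, since $W_{p,n}$ is similar to $W_{n-p,n}$ and is reducible for $n=2p$. Theorem B gives $d_m=4m+1$, in agreement with [PZ, Z].

**The weights of [CGPSZ].** For $r=N=1$ put $v=2a_1+1$. Condition (1) becomes $|\alpha-\beta|<v<\alpha+\beta+2$, and

$$W_{sy}=z^\alpha(1-z)^\beta\Big(\delta_{sy}\frac{G_s(\rho)}{\mu(s)}z^2-\big(G_s(\rho)+G_y(\rho)\big)z+\alpha+1\Big).$$

Here $G(\rho)=(\alpha+\beta+2\pm v)/2$ and $\mu=(v\pm(\alpha-\beta))/(2v)$, with the upper sign at $b_1$. After ordering the indices as $(b_1,a_1)$ and conjugating by $\operatorname{diag}(1,-1)$, this is their weight $W_{\alpha,\beta,v}$. Exchanging the indices gives negative $v$.

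**The weights of [KRR].** Their weight has size $2\ell+1$ and a parameter $\nu>0$. Index it by $s=-\ell,\dots,\ell$. They prove that it commutes with the flip $s\mapsto-s$ and has the symmetric operator

$$\partial_x^2(1-x^2)+\partial_x\big(C-(2\ell+2\nu+1)x\big)+\ell^2-s^2,$$

where $(Cf)(s)=(\ell-s)f(s+1)+(\ell+s)f(s-1)$.

Use the coordinates $f(s)$, $s\geq0$, on even functions, and $f(s)/s$, $s>0$, on odd functions. For a block of size at least two, take $r=1$, $b_1=\ell$, $\rho=\ell+\nu$, and $(a_1,\delta)$ as follows.

| | even block | odd block |
|---|---|---|
| $\ell\in\mathbb Z$ | $(0,\frac12)$ | $(1,\frac12)$ |
| $\ell\in\frac12+\mathbb Z$ | $(\frac12,0)$ | $(\frac12,1)$ |

Condition (1) holds. On the even block, (2) gives $-4K_\sigma=\ell-\sigma$, except that the step up from $0$ has coefficient $2\ell$. On the odd block it gives $-4K_\sigma=(\ell-\sigma)(\sigma+1)/\sigma$. In all four cases $C=\beta-\alpha+2N-4K$. With $x=1-2z$, their operator is therefore $\rho^2+\ell^2-D$.

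For irrational $\nu$, the eigenvalues in different degrees are distinct, so the operator determines the monic polynomials. By continuity, their block $\widetilde W$ and our $W$ have the same monic polynomials for every $\nu>0$.

Comparing moments gives $\widetilde W=FW$ for a constant matrix $F$. Then $FW=WF^*$, so $F$ is a symmetric operator of order zero. By Theorem B it is scalar.

Thus every block of size $N+1\ge2$ is similar to a weight (3). Its algebra is generated by two commuting operators of order two and $N(N+1)$ operators of order $2N$.
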